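\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Young Measures Generated by Euler Flows\\ with Locally Finitely Many Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Sz\'ekelyhidi Jr.\ and E.~Wiedemann showed in \cite{sw} that every
measure-valued solution of the incompressible Euler equations with bounded
energy is generated by weak solutions, and by admissible ones if it is itself
admissible. We give a short, self-contained proof of both statements in all
dimensions $d\geq2$. The Young measure is replaced locally by probability
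weights on a finite set of velocities, and one Baire category argument turns
these weights into an exact solution with the same distribution of velocities
at almost every time. No convex integration theorem is quoted.
\end{abstract}

\section{Introduction}

We consider the Euler equations of an ideal incompressible fluid,
\begin{equation*}
\begin{aligned}
\partial_tv+\Div(v\otimes v)+\nabla p&=0,\\
\Div v&=0,
\end{aligned}
\end{equation*}
on $\Real^d\times[0,T]$, where $d\geq2$ and $0<T\leq\infty$. A weakly
divergence-free field $v\in L^2_{loc}$ is a \emph{weak solution} with
solenoidal initial data $v_0\in L^2(\Real^d)$ if
\begin{equation}\label{weak}
\int_0^T\int_{\Real^d}\bigl(v\cdot\partial_t\phi+v\otimes v:\nabla\phi\bigr)\,dxdt
+\int_{\Real^d}v_0\cdot\phi(\cdot,0)\,dx=0
\end{equation}
for all divergence-free $\phi\in C_c^\infty(\Real^d\times[0,T);\Real^d)$. It is
\emph{admissible} if $\norm{v(t)}_{L^2}\leq\norm{v_0}_{L^2}$ for all $t$.

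A sequence of weak solutions with bounded energy may oscillate and concentrate,
so that its weak limit no longer satisfies \eqref{weak}. The measure-valued
solutions of DiPerna and Majda \cite{dipernamajda} record both effects, and are
only required to satisfy the equations on average. Weak solutions are, however,
very flexible themselves, as was discovered by Scheffer \cite{scheffer} and
Shnirelman \cite{shnirelman} and explained through convex integration by
De~Lellis and Sz\'ekelyhidi \cite{euler1,euler2}. Sz\'ekelyhidi and Wiedemann
\cite{sw} proved that they can reproduce any measure-valued solution. Our purpose
is to give a simpler proof of their results, which read as follows in the
terminology of Section \ref{prelim}.

\begin{thm}\label{mainthm}
For a generalised Young measure $(\nu,\lambda,\nu^\infty)$ on $\Real^d$ with
parameters in $\Real^d\times[0,T]$, the following are equivalent.
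\begin{enumerate}
\item[a)] It is a measure-valued solution of the Euler equations with bounded energy.
\item[b)] There are weak solutions $v_n$, bounded in $C([0,T];L^2_w(\Real^d;\Real^d))$,
such that
\[
f(v_n)\,dxdt\stackrel{*}{\rightharpoonup}
\langle\nu,f\rangle\,dxdt+\langle\nu^\infty,f^\infty\rangle\lambda
\]
as measures, for all continuous $f$ with an $L^2$-recession function $f^\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{energythm}
If the measure-valued solution is admissible with initial data $v_0$, then the
solutions in Theorem \ref{mainthm}\,b) can be taken to satisfy
\[
\norm{v_n(0)-v_0}_{L^2}<\frac1n,\qquad
\sup_{t\in[0,T]}\norm{v_n(t)}_{L^2}\leq\norm{v_n(0)}_{L^2}.
\]
\end{thm}

\begin{cor}\label{density}
The initial data with infinitely many admissible weak solutions are dense in the
space of solenoidal fields in $L^2(\Real^d;\Real^d)$.
\end{cor}

The proof in \cite{sw} lifts the Young measure to a space of vectors and
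traceless matrices, and reduces it in several steps to homogeneous discrete
measures. These are generated by subsolutions, using an induction on the number
of atoms with energy estimates that are uniform in time. The convex integration
theorem of \cite{euler2} then converts the subsolutions into solutions, and
Theorem \ref{energythm} takes one more convex integration at the initial time.
We know of no other proof. The compressible version in
\cite{gallenmuller} also first generates the measure by subsolutions and then
applies a convex integration theorem.

Here we perform the convex integration on the Young measure itself. For a measure
$\sum_{\xi\in F}p_\xi(x,t)\delta_\xi$ carried by a finite set $F$, the averaged
equations are linear in the weights $p_\xi$, and weak solutions correspond to
weights with values in the vertices of the simplex. Any two velocities
$\xi,\zeta$ can be placed side by side across a vortex sheet. So wherever $p_\xi$
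and $p_\zeta$ are both positive, mass can be exchanged between them in thin
layers. A typical weak limit of such exchanges allows no further exchange, and is
therefore a weak solution. Moreover, the exchanges leave $\int p_\xi\,dx$
unchanged at each time, so that the distribution of velocities, and with it the
energy, is preserved exactly. This removes the lifting, the induction, the
estimates uniform in time and the second convex integration. As a byproduct,
each generating solution takes only finitely many values on each bounded set.
(For solutions of gas dynamics with finitely many values, see \cite{abbatiello}.)

Several ingredients are borrowed. The use of points of continuity in the Baire
argument follows Kirchheim \cite{kirchheim} and \cite{euler1}, and plane waves
are localised by a third order potential as in \cite{euler2}. The mollification
of the Young measure is taken from \cite{sw}. Proposition \ref{pure} below is an
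analogue, under a differential constraint, of Lyapunov's convexity theorem; compare
the proof by extreme points in \cite{lindenstrauss}. Restarting a solution at a
time of maximal energy is a device of Chen, Vasseur and Yu \cite{cvy}, who
reproved Corollary \ref{density} on the torus in this way. Finally, Demmel and
Wiedemann \cite{demmel} recently constructed admissible weak solutions on the
torus for all solenoidal $L^2$ data. Their self-contained scheme uses
essentially the waves of Lemma \ref{waves}, the fact that these preserve the
total energy, and an isotropic stress to adjust that energy. Both
\cite{cvy} and \cite{demmel} keep track of the first two moments of the velocity
only. What we add is the formulation in terms of weights, which controls the
whole Young measure.

Section \ref{prelim} contains the definitions. In Section \ref{exact} we pass
from weights to exact solutions, in Section \ref{approx} we approximate a
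measure-valued solution by weights, and in Section \ref{conclusion} we combine
the two steps.

\section{Preliminaries}\label{prelim}

\subsection{Basic Notation}\label{notation}

We put $\Omega=\Real^d\times(0,T)$, and read $[0,T]$ as $[0,\infty)$ if
$T=\infty$. The operators $\nabla$, $\Div$ and $\Delta$ act on $x$. The symmetric
$d\times d$ matrices form the space $\mathcal S^d$, and the divergence of a
matrix field is taken row by row. The space $CL^2_w=C([0,T];L^2_w)$ consists of
the weakly continuous maps from $[0,T]$ into $L^2(\Real^d;\Real^d)$.

We use two standard facts. First, divergence-free test fields are dense among
the solenoidal fields in $L^2(\Real^d;\Real^d)$. Second, suppose that
$u\in L^\infty_tL^2_x$ is solenoidal and satisfies \eqref{weak} for all
divergence-free test fields supported in an open time interval. Then
$t\mapsto\int u\cdot\phi\,dx$ has a bounded derivative for each divergence-free
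$\phi\in C_c^\infty(\Real^d;\Real^d)$. Hence, after a change on a null set of
times, $u$ is weakly continuous in $L^2$, and from any time $s$ in the interval
onwards it is a weak solution with data $u(s)$ (cf.\ Appendix A of \cite{euler2}).

\subsection{Generalised Young Measures}

Let $\mathcal F$ be the space of those $f\in C(\Real^d)$ whose
\emph{$L^2$-recession function}
\[
f^\infty(\theta)=\lim_{\theta'\to\theta,\ s\to\infty}s^{-2}f(s\theta')
\]
exists and is continuous on $S^{d-1}$. We identify $\Real^d$ with the open unit
ball through $\xi\mapsto\xi/(1+|\xi|)$, and denote by $K$ the compact metric
space obtained by adding the boundary sphere. Let $W(\xi)=1+|\xi|^2$. Then
$f\in\mathcal F$ exactly when $f/W$ extends continuously to $K$, and we set
$\norm f=\sup|f|/W$.

Following \cite{alibert}, a \emph{generalised Young measure} is a triple
$\mu=(\nu,\lambda,\nu^\infty)$. Here $\nu_{x,t}$ is a weakly* measurable family of
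probability measures on $\Real^d$ with locally integrable second moment,
$\lambda$ is a nonnegative Radon measure on $\overline\Omega$, and
$\nu^\infty_{x,t}$ is a $\lambda$-weakly* measurable family of probability
measures on $S^{d-1}$. To each $f\in\mathcal F$ it assigns the Radon measure
\[
\mu[f]=\langle\nu,f\rangle\,dxdt+\langle\nu^\infty,f^\infty\rangle\lambda ,
\]
where the brackets denote integration. The map $f\mapsto\mu[f]$ is linear and
positive, and $\mu[1]=dxdt$. We apply it componentwise to vector-valued $f$. A
sequence $v_n$ \emph{generates} $\mu$ if
\begin{equation}\label{generate}
\int_\Omega\varphi f(v_n)\,dxdt\to\int\varphi\,d\mu[f]
\qquad\text{for all }\varphi\in C_c(\overline\Omega),\ f\in\mathcal F.
\end{equation}
This is the convergence meant in Theorem \ref{mainthm}.

\subsection{Measure-Valued Solutions of the Euler Equations}

\begin{defn}
Let $\mu$ be a generalised Young measure, $\bar v=\langle\nu,\xi\rangle$ and
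$M=\mu[\xi\otimes\xi]$.
\begin{enumerate}
\item[a)] $\mu$ is a \emph{measure-valued solution} if
\begin{equation}\label{average}
\Div\bar v=0,\qquad
\int\bar v\cdot\partial_t\phi\,dxdt+\int\nabla\phi:dM=0
\end{equation}
for all divergence-free $\phi\in C_c^\infty(\Omega;\Real^d)$.
\item[b)] It has \emph{bounded energy} if $\lambda=\lambda_t(dx)\otimes dt$ and
\[
E(t)=\frac12\int_{\Real^d}\langle\nu_{x,t},|\xi|^2\rangle\,dx+\frac12\lambda_t(\Real^d)
\]
is essentially bounded.
\item[c)] It is \emph{admissible} with solenoidal initial data $v_0\in L^2$ if, in
addition, $E(t)\leq\frac12\norm{v_0}_{L^2}^2$ for a.e.\ $t$ and
\begin{equation}\label{avinitial}
\int\bar v\cdot\partial_t\phi\,dxdt+\int\nabla\phi:dM
+\int_{\Real^d}v_0\cdot\phi(\cdot,0)\,dx=0
\end{equation}
for all divergence-free $\phi\in C_c^\infty(\Real^d\times[0,T);\Real^d)$.
\end{enumerate}
\end{defn}

\subsection{Weights}

For a finite set $F\subset\Real^d$ we identify $p\in\Real^F$ with the signed
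measure $\sum_{\xi\in F}p_\xi\delta_\xi$, so that
$\langle p,f\rangle=\sum_{\xi\in F}p_\xi f(\xi)$. A \emph{weight field} over $F$
on an open set $U\subset\Real^{d+1}$ is a smooth map $p:U\to\Real^F$ with
$\sum_\xi p_\xi=1$ and $p_\xi>0$ for all $\xi\in F$.

Mass, momentum and momentum flux are obtained by testing with
\[
m(\xi)=(1,\xi,\xi\otimes\xi)\in\mathbb V:=\Real\times\Real^d\times\mathcal S^d.
\]
All our sets $F$ will contain $G=\{-1,0,1\}^d$, and we regard $\Real^G$ as a
subspace of $\Real^F$. Small errors in these three moments will always be
corrected by changing the weights on $G$, with the help of the next lemma.

\begin{lem}\label{inverse}
There is a linear map $L:\mathbb V\to\Real^G$ with $\langle Ly,m\rangle=y$ for
all $y\in\mathbb V$.
\end{lem}

\begin{proof}
We need to see that the vectors $m(\xi)$, $\xi\in G$, span $\mathbb V$. Otherwise
a nonzero polynomial of degree at most two would vanish on $G$. This is
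impossible, as one sees one variable at a time, since a quadratic with three
roots is zero.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{energythm}}

The implication b)$\Rightarrow$a) in Theorem \ref{mainthm} is well known
\cite{dipernamajda,weakstrong}. Indeed, \eqref{generate} with $f=\xi$ and
$f=\xi\otimes\xi$ yields \eqref{average}. If
$\frac12\norm{v_n(t)}_{L^2}^2\leq\bar E$ for all $n$ and $t$, then
\eqref{generate} with $f=|\xi|^2$ gives
$\mu[|\xi|^2](\Real^d\times A)\leq2\bar E|A|$ for relatively open, and hence for
all Borel, sets $A\subset[0,T]$. By disintegration,
$\lambda=\lambda_t\otimes dt$ and $E\leq\bar E$.

The converse, Theorem \ref{energythm} and Corollary \ref{density} will all follow
from one statement.

\begin{prop}\label{mainprop}
Let $\mu$ be a measure-valued solution with bounded energy, and let $\bar E>0$
satisfy $E(t)\leq\bar E$ for a.e.\ $t$. For $0<\epsilon<\min\{1,T/5\}$ there are
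weak solutions $v_\epsilon\in CL^2_w$ such that
\begin{enumerate}
\item[a)] $v_\epsilon$ generates $\mu$ and
$\frac12\norm{v_\epsilon(0)}_{L^2}^2\to\bar E$ as $\epsilon\to0$;
\item[b)] $\norm{v_\epsilon(t)}_{L^2}\leq\norm{v_\epsilon(0)}_{L^2}$ for all $t$,
with equality for a.e.\ $t$;
\item[c)] there are infinitely many admissible weak solutions with data
$v_\epsilon(0)$.
\end{enumerate}
\end{prop}

\subsection{From Weights to Exact Solutions}\label{exact}

In this section $U\subset\Real^{d+1}$ is a nonempty bounded open set, $F\supset G$
is finite, and $U_t=\{x:(x,t)\in U\}$. Functions on $U$ are extended by zero. We
use the linear system
\begin{equation}\label{linear}
\Div w=0,\qquad\partial_tw+\Div N=0\qquad\text{in }\mathcal D'(\Real^{d+1}).
\end{equation}

\begin{prop}\label{pure}
Let $p$ be a weight field over $F$ on $U$. Then there are infinitely many
measurable maps $u:U\to F$ such that
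\begin{enumerate}
\item[a)] $w=u-\langle p,\xi\rangle$ and
$N=u\otimes u-\langle p,\xi\otimes\xi\rangle$ satisfy \eqref{linear};
\item[b)] for a.e.\ $t$ and all $f:F\to\Real$,
\[
\int_{U_t}f(u)\,dx=\int_{U_t}\langle p,f\rangle\,dx.
\]
\end{enumerate}
\end{prop}

Let $H$ be the set of all $h\in L^2(U;\Real^F)$ such that $\int h(x,t)\,dx=0$ for
a.e.\ $t$, and $\langle h,m\rangle=(0,w,N)$ with $(w,N)$ a solution of
\eqref{linear}. This is a closed linear subspace. Properties a) and b) say
precisely that $\delta_u-p\in H$. We first show that $H$ contains waves which
exchange mass between any two velocities.

\begin{lem}\label{waves}
Let $\xi,\zeta\in F$ be distinct and $\beta\in C_c^\infty(U)$. There are a
nonzero linear function $\ell$ on $\Real^{d+1}$ and smooth $h^k\in H$, vanishing
outside $\operatorname{supp}\beta$, such that
\[
h^k=\beta\cos(k\ell)\,(\delta_\xi-\delta_\zeta)+O(1/k)
\quad\text{uniformly as }k\to\infty.
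\]
\end{lem}

\begin{proof}
Put $a=\xi-\zeta$ and $b=\frac12(\xi+\zeta)$, so that
\[
m(\xi)-m(\zeta)=(0,\,a,\,a\otimes b+b\otimes a).
\]
As $d\geq2$, there is a unit vector $\eta\perp a$. Set $D=\partial_t+b\cdot\nabla$,
$\ell(x,t)=\eta\cdot(x-tb)$ and $\psi=-k^{-3}\beta\sin(k\ell)$, and define
\begin{gather*}
z=(\eta\cdot\nabla\psi)\,a-(a\cdot\nabla\psi)\,\eta,\qquad w=\Delta z,\\
N=w\otimes b+b\otimes w-D(\nabla z+\nabla z^T).
\end{gather*}
Then $\Div z=0$. Hence $\Div w=0$ and
$\Div N=(b\cdot\nabla)w-Dw=-\partial_tw$, which is \eqref{linear}.

Since $a\cdot\nabla\ell=D\ell=0$, the second derivatives of $a\cdot\nabla\psi$ and
of $D\psi$ are $O(1/k)$. Writing $\sigma=\Delta(\eta\cdot\nabla\psi)$, we
therefore have
\[
y:=(0,w,N)-\sigma\,\bigl(m(\xi)-m(\zeta)\bigr)=O(1/k),
\]
while $\sigma=\beta\cos(k\ell)+O(1/k)$. With $L$ from Lemma \ref{inverse}, let
\[
h^k=\sigma\,(\delta_\xi-\delta_\zeta)+Ly.
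\]
This has the required form, and $\langle h^k,m\rangle=(0,w,N)$. Each component of
$h^k$ is a linear combination, with constant coefficients, of $x$-derivatives of
compactly supported functions. So $\int h^k\,dx=0$ for every $t$, and $h^k\in H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pure}]
Let $X_0$ be the set of weight fields $q$ over $F$ on $U$ with $q-p\in H$, and
let $X$ be its weak closure in $L^2(U;\Real^F)$. Every $q\in X$ satisfies
$q_\xi\geq0$, $\sum_\xi q_\xi=1$ and $q-p\in H$. In the weak topology, $X$ is a
compact metrisable space on which $J(q)=\norm q_{L^2}$ is lower semicontinuous.
The points of continuity of $J$ are dense in $X$ by Baire's theorem, because $J$
is continuous outside the boundaries of the closed sets $\{J\leq c\}$,
$c\in\mathbb Q$, and these boundaries are nowhere dense.

Let $q$ be a point of continuity. Then every sequence in $X$ that converges
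weakly to $q$ converges strongly. We claim that $q_\xi q_\zeta=0$ a.e.\ for
$\xi\neq\zeta$. Take $q^n\in X_0$ converging to $q$, fix
$\chi\in C_c^\infty(U;[0,1])$, and let $h^{n,k}$ be the waves of Lemma \ref{waves}
with amplitude
\[
\beta_n=\chi\,q^n_\xi\,q^n_\zeta<\min\{q^n_\xi,q^n_\zeta\}.
\]
On the compact set $\operatorname{supp}\chi$, all components of
$q^n\pm\beta_n(\delta_\xi-\delta_\zeta)$ have a positive minimum. Hence
$q^n+h^{n,k}\in X_0$ for large $k$. By the Riemann--Lebesgue lemma,
\[
h^{n,k}\rightharpoonup0\quad\text{and}\quad
\|h^{n,k}\|_{L^2}\to\norm{\beta_n}_{L^2}\qquad\text{as }k\to\infty.
\]
We can thus choose $k(n)$ so that $q^n+h^{n,k(n)}$ lies in $X_0$ and converges
weakly to $q$, and $\|h^{n,k(n)}\|_{L^2}\geq\norm{\beta_n}_{L^2}-\frac1n$. Both
$q^n$ and $q^n+h^{n,k(n)}$ then converge strongly to $q$. It follows that
$\norm{\chi q_\xi q_\zeta}_{L^2}=\lim\norm{\beta_n}_{L^2}=0$, and the claim
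follows since $\chi$ was arbitrary.

So at almost every point exactly one component of $q$ is nonzero, that is,
$q=\delta_u$ for a measurable $u:U\to F$ with $\delta_u-p\in H$. If there were
only finitely many such $q$, they would by density exhaust $X$. But $p\in X$ is
not of this form.
\end{proof}

\subsection{Approximation of Generalised Young Measures}\label{approx}

Let $\Omega_\epsilon=\Real^d\times(\epsilon,T-\epsilon)$. By a \emph{cell} we mean
a nonempty intersection of $\Omega_\epsilon$ with one of the open cubes of side
$\epsilon$ cut out by the lattice $\epsilon\mathbb Z^{d+1}$.

\begin{prop}\label{discrete}
Let $\mu$, $\bar E$ and $\epsilon$ be as in Proposition \ref{mainprop}. On each
cell $U$ there is a weight field over a finite set $F_U\supset G$ such that the
resulting family $p^\epsilon$ of probability measures, defined a.e.\ on
$\Omega_\epsilon$, has the following properties:
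\begin{enumerate}
\item[(i)] $\langle p^\epsilon,\xi\rangle$ and
$\langle p^\epsilon,\xi\otimes\xi\rangle$ satisfy \eqref{average} in $\Omega_\epsilon$;
\item[(ii)] $\frac12\int_{\Real^d}\langle p^\epsilon,|\xi|^2\rangle\,dx=\bar E$
for a.e.\ $t\in(\epsilon,T-\epsilon)$;
\item[(iii)] $\int\varphi\langle p^\epsilon,f\rangle\,dxdt\to\int\varphi\,d\mu[f]$
as $\epsilon\to0$, for all $\varphi\in C_c(\Omega)$ and $f\in\mathcal F$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. Mollifying.}
Let $\rho_\epsilon\geq0$ be a standard mollifier on $\Real^{d+1}$ supported in
the ball of radius $\epsilon$. Extend $\mu[f]$ by zero and put
\[
P[f]=\rho_\epsilon*\mu[f]\in C^\infty(\Real^{d+1}).
\]
The map $P$ is linear and positive, so $|P[f]|\leq\norm fP[W]$. In
$\Omega_\epsilon$ we have $P[1]=1$, and $P[\xi]$, $P[\xi\otimes\xi]$ satisfy
\eqref{average}, since mollified divergence-free test fields are divergence-free.
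The function $E_\epsilon(t)=\frac12\int P[|\xi|^2]\,dx$ is a mollification of $E$.
It is therefore smooth, with $0\leq E_\epsilon\leq\bar E$.

\medskip
\noindent\textbf{Step 2. Adding mass on $G$.}
The smooth function
\begin{equation}\label{kappa}
\kappa(t)=\frac{3}{d\epsilon}\bigl(\bar E-(1-\epsilon)E_\epsilon(t)\bigr)
\end{equation}
is positive and bounded. Choose a Gaussian $\gamma(x)$ with $\int\gamma\,dx=1$,
so flat that $\kappa\gamma\leq1$. Then
\[
r=(1-\kappa\gamma)\,\delta_0+\kappa\gamma\,3^{-d}\sum_{\xi\in G}\delta_\xi
\]
is a weight field over $G$ on $\Real^{d+1}$, with
$\langle r,m\rangle=(1,0,\frac23\kappa\gamma I_d)$. A multiple of the identity
matrix $I_d$ does not contribute to \eqref{average}, and the energy of $r$ is
$\frac d3\kappa(t)$. Consequently (i) and (ii) hold as soon as
\begin{equation}\label{moments}
\langle p^\epsilon,m\rangle=(1-\epsilon)P[m]+\epsilon\langle r,m\rangle
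\qquad\text{on each cell.}
\end{equation}

\medskip
\noindent\textbf{Step 3. Discretising the velocity.}
Fix a cell $U$ and let $0<\tau\leq\epsilon$. As $\Real^d$ is dense in the compact
space $K$, there is a finite set $F$ with $G\subset F\subset\Real^d$ such that
the open balls of radius $\tau$ in $K$ around its points cover $K$. Let
$(\chi_\xi)_{\xi\in F}$ be a continuous partition of unity subordinate to these
balls, and define
\[
f_\xi=\frac{W}{W(\xi)}\Bigl(\chi_\xi+\frac{\tau}{\#F}\Bigr)\in\mathcal F,
\qquad \Pi f=\sum_{\xi\in F}f(\xi)f_\xi.
\]
Each $f_\xi$ has a positive infimum, so $P[f_\xi]>0$ on $U$. If $\omega_f$ is the
modulus of continuity of $f/W$ on $K$, then
\begin{equation}\label{quadrature}
\norm{\Pi f-f}\leq\omega_f(\tau)+\tau\norm f .
\end{equation}
Since only $f/W$ enters here, concentrations need no separate treatment.

On $U$ we now set
\[
p^\epsilon=(1-\epsilon)\sum_{\xi\in F}P[f_\xi]\,\delta_\xi+\epsilon r+c,
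\qquad c=(1-\epsilon)L\bigl(P[m-\Pi m]\bigr).
\]
Thus
\begin{equation}\label{action}
\langle p^\epsilon,f\rangle=(1-\epsilon)P[\Pi f]+\langle\epsilon r+c,f\rangle,
\end{equation}
and $f=m$ gives \eqref{moments}. In particular $\sum_\xi p^\epsilon_\xi=1$. On the
bounded set $U$, the function $P[W]$ is bounded and the $r_\xi$, $\xi\in G$, are
bounded away from zero. By \eqref{quadrature} we can therefore fix
$\tau=\tau(U)$ so small that $|c_\xi|\leq\epsilon r_\xi$ on $U$ for all
$\xi\in G$. Then $p^\epsilon$ is a weight field over $F_U:=F$.

Finally, \eqref{quadrature} and \eqref{action} show that on every cell
\[
\bigl|\langle p^\epsilon,f\rangle-P[f]\bigr|
\leq\bigl(\omega_f(\epsilon)+2\epsilon\norm f\bigr)P[W]+2\epsilon\max_G|f|.
\]
As $\epsilon\to0$, $P[W]$ stays bounded in $L^1_{loc}$, and $P[f]$ converges
weakly* to $\mu[f]$. This proves (iii).
\end{proof}

\subsection{Conclusion of the Proofs}\label{conclusion}

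\subsubsection{Proof of Proposition \ref{mainprop} and Theorem \ref{mainthm}}

Take $p^\epsilon$ from Proposition \ref{discrete} and apply Proposition
\ref{pure} on each cell. This defines a field $u_\epsilon$ a.e.\ on
$\Omega_\epsilon$. A compact set meets only finitely many cells, so by (i) and
Proposition \ref{pure}\,a), $u_\epsilon$ solves the Euler equations weakly in
$\Omega_\epsilon$. Summing Proposition \ref{pure}\,b) with $f=|\xi|^2$ over the
cells and using (ii), we get
\begin{equation}\label{energy}
\tfrac12\norm{u_\epsilon(t)}_{L^2}^2=\bar E
\qquad\text{for a.e. }t\in(\epsilon,T-\epsilon).
\end{equation}
We pass to the weakly continuous representative of Section \ref{notation}. By
lower semicontinuity, its energy is at most $\bar E$ at every time.

Choose a time $s\in(\epsilon,2\epsilon)$ at which \eqref{energy} holds. Put
$\alpha=1-3\epsilon/T$, with $\alpha=1$ if $T=\infty$, and
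\[
v_\epsilon(x,t)=u_\epsilon(\alpha x,s+\alpha t),\qquad t\in[0,T].
\]
Then $v_\epsilon\in CL^2_w$ is a weak solution that satisfies b), and
$\frac12\norm{v_\epsilon(0)}_{L^2}^2=\alpha^{-d}\bar E\to\bar E$. The cell
$(0,\epsilon)^d\times(2\epsilon,3\epsilon)$ lies between the times $s$ and
$s+\alpha T$, as $5\epsilon<T$. Proposition \ref{pure} offers infinitely many
choices on this cell, and none of them affects $u_\epsilon(s)$. This gives c).

It remains to verify \eqref{generate}. Let $f\in\mathcal F$, and suppose first
that $\varphi\in C_c(\Omega)$. Let
$\varphi_\epsilon(x,t)=\alpha^{-d-1}\varphi\bigl(\frac x\alpha,\frac{t-s}\alpha\bigr)$,
and let $\bar\varphi_\epsilon$ be equal on each cell to the mean of $\varphi$
over that cell. Both functions converge to $\varphi$ in $L^\infty$, and for small
$\epsilon$ they are supported in a fixed compact subset of $\Omega$. On that set
$f(u_\epsilon)$ and $\langle p^\epsilon,f\rangle$ are bounded in $L^1$, by
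\eqref{energy} and (ii). Using Proposition \ref{pure}\,b) and then (iii), we find
\begin{align*}
\int\varphi f(v_\epsilon)=\int\varphi_\epsilon f(u_\epsilon)
&=\int\bar\varphi_\epsilon f(u_\epsilon)+o(1)\\
&=\int\bar\varphi_\epsilon\langle p^\epsilon,f\rangle+o(1)
=\int\varphi\,d\mu[f]+o(1).
\end{align*}
For $\varphi\in C_c(\overline\Omega)$, the energy bounds for $v_\epsilon$ and
$\mu$ show that the times within distance $\tau$ of $0$ or $T$ contribute
$O(\tau)$ to either side of \eqref{generate}, uniformly in $\epsilon$. A cutoff
in time thus reduces this case to the previous one.

This proves Proposition \ref{mainprop}. The implication a)$\Rightarrow$b) in
Theorem \ref{mainthm} follows by taking any sequence $\epsilon_n\to0$. \qed

\subsubsection{Proof of Theorem \ref{energythm}}

If $v_0=0$, then $\nu=\delta_0$ and $\lambda=0$, and we take $v_n=0$. Otherwise
apply Proposition \ref{mainprop} with $\bar E=\frac12\norm{v_0}_{L^2}^2$. Letting
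$\epsilon\to0$ in \eqref{weak} for $v_\epsilon$ and comparing with
\eqref{avinitial}, we obtain
\[
\int_{\Real^d}v_\epsilon(0)\cdot\phi\,dx\to\int_{\Real^d}v_0\cdot\phi\,dx
\]
for all divergence-free $\phi\in C_c^\infty(\Real^d;\Real^d)$. The fields
$v_\epsilon(0)$ and $v_0$ are solenoidal and
$\norm{v_\epsilon(0)}_{L^2}\to\norm{v_0}_{L^2}$. Hence $v_\epsilon(0)\to v_0$
weakly, and therefore strongly, in $L^2$. It suffices to take
$v_n=v_{\epsilon_n}$ with $\epsilon_n\to0$ fast enough. \qed

\subsubsection{Proof of Corollary \ref{density}}

Every solenoidal $v_0\in L^2(\Real^d;\Real^d)$ is the initial data of an
admissible measure-valued solution, which arises as a vanishing viscosity limit
of Leray solutions \cite{dipernamajda,weakstrong}. If $v_0\neq0$, the preceding
proof gives $v_\epsilon(0)\to v_0$ in $L^2$, and Proposition \ref{mainprop}\,c)
applies to each $v_\epsilon(0)$. As the nonzero solenoidal fields are dense, the
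corollary follows. \qed

\medskip

We close with a remark on the energy. Our solutions have constant energy for
a.e.\ $t$, so the surplus $\bar E-E(t)$ escapes to spatial infinity as
$\epsilon\to0$. This can be avoided. In \eqref{kappa}, replace $\bar E$ by a
smooth function $e(t)$ that lies between $(1-\epsilon)E_\epsilon+\epsilon\bar E$
and $\bar E$, equals the latter for $t\leq2\epsilon$, and equals the former for
$t\geq3\epsilon$. Then (ii) and \eqref{energy} hold with $e(t)$ in place of
$\bar E$, and the proof goes through except for the equality in Proposition
\ref{mainprop}\,b). We obtain Theorems \ref{mainthm} and \ref{energythm} with the
additional property that $\frac12\norm{v_n(\cdot)}_{L^2}^2\to E$ in $L^1$ on
bounded time intervals.

\begin{thebibliography}{99}

\bibitem{abbatiello}
A.~Abbatiello and E.~Feireisl.
On ``discrete'' solutions of the Euler system of gas dynamics.
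arXiv:2608.00126, 2026.

\bibitem{alibert}
J.-J.~Alibert and G.~Bouchitt\'e.
Non-uniform integrability and generalized Young measures.
\emph{J. Convex Anal.} 4 (1997), 129--147.

\bibitem{weakstrong}
Y.~Brenier, C.~De~Lellis and L.~Sz\'ekelyhidi Jr.
Weak-strong uniqueness for measure-valued solutions.
\emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{cvy}
R.~M.~Chen, A.~F.~Vasseur and C.~Yu.
Global ill-posedness for a dense set of initial data to the isentropic system of
gas dynamics.
\emph{Adv. Math.} 393 (2021), 108057.

\bibitem{euler1}
C.~De~Lellis and L.~Sz\'ekelyhidi Jr.
The Euler equations as a differential inclusion.
\emph{Ann. of Math. (2)} 170 (2009), 1417--1436.

\bibitem{euler2}
C.~De~Lellis and L.~Sz\'ekelyhidi Jr.
On admissibility criteria for weak solutions of the Euler equations.
\emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

\bibitem{demmel}
J.~Demmel and E.~Wiedemann.
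Global existence of admissible weak solutions for the incompressible Euler
equations.
arXiv:2612.15427, 2026.

\bibitem{dipernamajda}
R.~J.~DiPerna and A.~J.~Majda.
Oscillations and concentrations in weak solutions of the incompressible fluid
equations.
\emph{Comm. Math. Phys.} 108 (1987), 667--689.

\bibitem{gallenmuller}
D.~Gallenm\"uller and E.~Wiedemann.
Which measure-valued solutions of the monoatomic gas equations are generated by
weak solutions?
arXiv:2109.09513, 2021.

\bibitem{kirchheim}
B.~Kirchheim.
\emph{Rigidity and Geometry of Microstructures.}
Habilitation thesis, Universit\"at Leipzig, 2003.

\bibitem{lindenstrauss}
J.~Lindenstrauss.
A short proof of Liapounoff's convexity theorem.
\emph{J. Math. Mech.} 15 (1966), 971--972.

\bibitem{scheffer}
V.~Scheffer.
An inviscid flow with compact support in space-time.
\emph{J. Geom. Anal.} 3 (1993), 343--401.

\bibitem{shnirelman}
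A.~Shnirelman.
On the nonuniqueness of weak solution of the Euler equation.
\emph{Comm. Pure Appl. Math.} 50 (1997), 1261--1286.

\bibitem{sw}
L.~Sz\'ekelyhidi Jr.\ and E.~Wiedemann.
Young measures generated by ideal incompressible fluid flows.
\emph{Arch. Ration. Mech. Anal.} 206 (2012), 333--366. arXiv:1101.3499.

\end{thebibliography}

\end{document}
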